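# Space level light bulb theorems for arbitrary submanifolds and interior duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The space level light bulb theorem of Kosanović and Teichner concerns $k$-disks in a $d$-manifold $M$ that have a framed dual sphere in $\partial M$. We replace the disk by an arbitrary $k$-manifold. For $k\geq3$ we also let the dual lie anywhere in $M$: the relevant components of the embedding space are then a homotopy colimit of embedding spaces with duals in the boundary. This description fails for $k=2$. We show that a dual enlarges the range in which each stage of the Goodwillie–Weiss tower detects homotopy groups, and we extend the Dax exact sequence from disks to all submanifolds. In dimension four this classifies oriented surfaces of any genus with a boundary dual, in any oriented 4-manifold.

## 1. Introduction and survey of results

### 1.1 A space level light bulb theorem for arbitrary submanifolds

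Let $U\colon V\hookrightarrow M$ be a neat embedding of a $k$-manifold with nonempty boundary into a $d$-manifold. Both manifolds are smooth, compact, connected and oriented. We assume $k\geq2$ and write $n=d-k\geq1$ for the codimension. We study the space
$$E=\mathrm{Emb}_\partial(V,M)$$
of neat embeddings that coincide with $U$ on a collar of $\partial V$.

A *boundary dual* is an embedding $G\colon S^n\times D^{k-1}\hookrightarrow\partial M$ whose image meets $U(\partial V)$ exactly in a disk $\{e\}\times D^{k-1}$. Let $X$ be the result of attaching a handle $D^{n+1}\times D^{k-1}$ along $G$. The strip $R=[0,1]e\times D^{k-1}$ joins $U(V)$ to the cocore $u=\{0\}\times D^{k-1}$. Thus $\widehat V=V\cup R$ is a copy of $V$ in $X$, whose boundary consists of $u$ and a face $\partial_0\widehat V\subset\partial X$.

Let $\mathrm{Emb}_{\partial_0}(\widehat V,X)$ be the space of embeddings that are fixed along this face, with $u$ free to move. Let $\mathrm{Emb}^\varepsilon(D^{k-1},X)$ be the space of embeddings of $R$ that are fixed along $R\cap\partial X$. For $V=D^k$, Kosanović and Teichner [KT1, Theorem B] proved that $E\simeq\Omega\mathrm{Emb}^\varepsilon(D^{k-1},X)$. The general statement is as follows.

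**Theorem A.** *A boundary dual determines a fibration sequence*
$$\Omega\mathrm{Emb}^\varepsilon(D^{k-1},X)\to\mathrm{Emb}_\partial(V,M)\to\mathrm{Emb}_{\partial_0}(\widehat V,X)\to\mathrm{Emb}^\varepsilon(D^{k-1},X),$$
*and the sources in the last two spaces have handle dimension at most $k-1$. If $V=D^k$, the third space is contractible and there is a weak equivalence*
$$\mathrm{Emb}_\partial(D^k,M)\simeq\Omega^kS^n\times\Omega\mathrm{Emb}_\partial(D^{k-1},X).$$

The last formula comes from showing that the fibration in [KT1, Theorem A] is always trivial.

**Remark 1.1.** Suppose a possibly closed submanifold has a framed dual sphere in the interior. Deleting a tubular neighborhood of that sphere produces a boundary dual. So all our results on boundary duals apply to closed submanifolds, provided that embeddings and isotopies are kept fixed near the dual.

### 1.2 Duals in the interior

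A *framed dual* is an embedded $n$-sphere $G\subset\operatorname{int}M$ with trivialized normal bundle that meets $U(V)$ transversely in one point. We now let embeddings pass through $G$ freely.

Puncture $G$ at the intersection point and extend it to $\partial M$ by a tube along an arc in $U(V)$. This gives a neat $n$-disk $\Delta$ disjoint from $U$. The framing gives disjoint parallel copies $\Delta_1,\Delta_2,\dots$. Let $E_i\subset E$ consist of the embeddings that miss $\Delta_i$. These are dual to the sphere obtained by capping off $\Delta_i$. Let $E_G$ be the union of the components of $E$ that meet $E_1$, which includes the component of $U$.

For a finite nonempty set $T$ of indices put $\Delta_T=\bigcup_{i\in T}\Delta_i$ and $M_T=M\smallsetminus\nu\Delta_T$. In $M_T$ the embedding $U$ has a boundary dual.

**Theorem B** (Space level light bulb theorem for interior duals). *Let $k\geq3$ and let $G$ be any framed dual. For each $m\geq1$ the inclusion $E_1\cup\dots\cup E_m\subset E_G$ is $(m-1)$-connected. Consequently*
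$$E_G\simeq\operatorname*{hocolim}_{T\neq\emptyset}\ \mathrm{Emb}_\partial(V,M_T),$$
*and Theorem A applies to each term. For $V=D^k$ the term indexed by $T$ is $\Omega\mathrm{Emb}^\varepsilon(D^{k-1},M\smallsetminus\nu(U\cup\Delta_T))$.*

*For $k=2$ the conclusion fails in every codimension $n\geq2$: the map $\pi_0(\bigcup_iE_i)\to\pi_0E$ need not be injective.*

In other words, for $k\geq3$ a family in $E_G$ of dimension less than $m$ can be deformed so that each member is dual to one of $m$ parallel copies of $G$.

### 1.3 Applications of embedding calculus

Let $\mathrm{ev}_r\colon E\to T_rE$ be the $r$-th Goodwillie–Weiss approximation. For $n\geq3$ it is an isomorphism on $\pi_j$ for $j<r(n-2)+1-k$. For the purpose of detecting homotopy classes, a dual is worth one more codimension.

**Theorem C.** *Let $r\geq1$.*

1. *If $n\geq2$ and there is a boundary dual, then $\mathrm{ev}_r$ is split injective on $\pi_j$, for all basepoints and all $j<r(n-1)+1-k$.*
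2. *If $n\geq3$ and $U$ has any framed dual, then $\mathrm{ev}_r$ has trivial kernel on $\pi_j(E,U)$ for $j<\min\{r(n-1)+1-k,\ r(n-2)\}$. For $r\leq k-1$ this is the range in (1).*

With a boundary dual, $T_k$ is therefore a complete isotopy invariant in codimension two. For surfaces in 4-manifolds the second stage suffices.

We make the first interesting case explicit. Assume $d\geq2k$ and that there is a boundary dual, and put $\pi=\pi_1M=\pi_1X$. Let $\mathcal I$ be the space of immersions $\widehat V\looparrowright X$ that are standard near the whole boundary of $\widehat V$. By Smale–Hirsch theory it is a space of bundle monomorphisms.

Let $\mathcal C_2V$ be the space of unordered pairs of distinct interior points of $V$. We regard $V$ as a subspace of $\mathcal C_2V$ by adding a point near $G$. Let $\Lambda(v,w)$ be the free abelian group on the homotopy classes of paths from $U(v)$ to $U(w)$. Identifying $\Lambda(v,w)$ with $\Lambda(w,v)$ by $\gamma\mapsto(-1)^n\gamma^{-1}$ defines a local system $\Lambda$ on $\mathcal C_2V$. Put
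$$\mathcal D=H_1(\mathcal C_2V,V;\Lambda).$$

**Theorem D.** *The map $E\to\mathcal I$ is $(d-2k)$-connected, and there is an exact sequence*
$$\pi_{d-2k+1}(\mathcal I,U)\xrightarrow{\ \mathrm{dax}\ }\mathcal D\to\pi_{d-2k}(E,U)\to\pi_{d-2k}(\mathcal I,U)\to0 .$$
*For $d=2k$ this means that the image of $\mathrm{dax}$ is a subgroup, and that the isotopy classes of embeddings regularly homotopic to $U$ in $X$ are in bijection with $\mathcal D/\operatorname{im}(\mathrm{dax})$. The bijection takes the homology class of the double point curves of a regular homotopy.*

*Moreover, $\mathcal D$ is the quotient of $\mathbb Z[\pi]$ by the span of the following elements. Here $g$ runs through $\pi$, we write $\bar g=g^{-1}$ and $\epsilon=(-1)^n$, and elements of $\pi_1V$ are mapped to $\pi$ by $U$.*

- *For $k\geq3$: the elements $g+\epsilon\bar g$ and $(1-\bar y)g(1-x)$, for all $x,y\in\pi_1V$.*
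- *For $k=2$, with standard free generators $z_1,\dots,z_{p-1},a_1,b_1,\dots,a_h,b_h$ of $\pi_1V$, listed in this order:*
  - *$g(1-x)+\epsilon(1-\bar x)\bar gx$, for each generator $x$;*
  - *$(1-\bar y)g(1-x)$, for generators $y$ preceding $x$ with $(y,x)\neq(a_i,b_i)$;*
  - *$g+\epsilon\bar ga_i-(1-\bar a_i)gb_i$, for $1\leq i\leq h$.*

For $V=D^k$ this is the sequence underlying [KT1, Theorem D]. For $k=2$ and $d=4$ it classifies oriented surfaces with a boundary dual, with no hypothesis on the genus, the number of boundary components, or the map $\pi_1V\to\pi_1M$.

**Example 1.2.** Let $d=4$ and suppose $\pi_1V\to\pi$ is trivial. Then $\mathcal D=\mathbb Z[\pi]$ for planar $V$, and $\mathcal D=\mathbb Z[\pi]/\langle g+\bar g\rangle$ in positive genus. The classes $g+\bar g$ that detect Gabai's self-referential disks [Ga2] thus vanish once a trivial handle is added; compare [Y2].

If instead $k\geq3$ and $\pi_1V\to\pi$ is onto, then the relations include the square of the augmentation ideal. So $\mathcal D$ is a quotient of $\mathbb Z\oplus H_1(M)$.

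**Remark 1.3.** One would like the range of Theorem C(1) for all framed duals and all $r$. We do not prove this. In particular, we do not settle the question in [KT2] whether the Dax invariant classifies homotopic disks in a 4-manifold with a common interior dual. The last part of Theorem B shows that the required isotopies cannot in general be kept dual to parallel copies of $G$ in our sense. The framing of the dual is used throughout.

## 2. Preliminaries

### 2.1 Outline

Theorem A is the elementary part of the paper. Its first half adapts Cerf's half-disk argument, following [KT1].

For Theorem B we apply multiple disjunction to the disks $\Delta_i$. The estimate for $m$ disks is $1-k+m(k-2)$, which is nonnegative for all $m\geq2$ exactly when $k\geq3$. Nonnegativity is all that the descent argument needs.

Theorem C comes from applying calculus to the last two spaces of Theorem A. For Theorem D we compare their second layers and apply Poincaré duality to a configuration space.

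### 2.2 Embeddings of triads, disjunction and calculus

A map is *$c$-connected* if all its homotopy fibers are $(c-1)$-connected. A cube is *$c$-cartesian* if the map from its initial vertex to the homotopy limit of the other vertices is $c$-connected. The sign $\simeq$ denotes a weak equivalence.

A *triad* is a compact manifold $P$ with $\partial P=\partial_0P\cup\partial_1P$. Its embeddings are fixed on a collar of $\partial_0P$, which is sent to the boundary of the target. The choice of collar does not affect the weak homotopy type [KT1, Proposition 2.9]. Restriction to a subtriad is a fibration [Ce1]. The triad has *handle dimension* at most $q$ if it is built from a collar of $\partial_0P$ using handles of index at most $q$. We round corners without comment.

**Theorem 2.1** (Goodwillie–Klein [GK, Theorem A]). *Let $Q_1,\dots,Q_m$ be disjoint triads of handle dimensions $q_i$ in a manifold $Y$ of dimension $d\geq4$. Let $P$ be a triad of handle dimension $p$, with $\partial_0P\subset\partial Y$ disjoint from the $Q_i$. Then the cube $T\mapsto\mathrm{Emb}_{\partial_0}(P,Y\smallsetminus\bigcup_{i\in T}Q_i)$ is $\big(1-p+\sum_i(d-q_i-2)\big)$-cartesian.*

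There is no restriction on codimensions in this theorem. The next statement is the dual Blakers–Massey theorem with all estimates equal to zero.

**Theorem 2.2** (Goodwillie [Go, Theorem 2.6]). *Let $T\mapsto Y_T$ be a contravariant cube on the subsets of $\{1,\dots,m\}$. Suppose that $Y_T\to\operatorname{holim}_{S\subsetneq T}Y_S$ is $0$-connected for each nonempty $T$. Then $\operatorname{hocolim}_{T\neq\emptyset}Y_T\to Y_\emptyset$ is $(m-1)$-connected.*

Manifold calculus for a triad $P$ concerns good cofunctors $F$ on the open subsets of $P\smallsetminus\partial_1P$ that contain its boundary. Such an $F$ is *$\rho$-analytic with excess $c$* if attaching two or more disjoint handles of indices $q_i<\rho$ to a compact codimension zero subtriad always yields a $\big(c+\sum_i(\rho-q_i)\big)$-cartesian cube of values.

**Theorem 2.3** (Weiss, Goodwillie, Klein).

(a) *The cofunctor $T_rF$ is polynomial of degree $\leq r$, and $T_r$ commutes with homotopy fibers. If $F$ is polynomial of degree $\leq r$, then $F\simeq T_rF$* [We, §§6, 10].

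(b) *If $F$ is $\rho$-analytic with excess $c$ and $P$ has handle dimension $q<\rho$, then $F(P)\to T_rF(P)$ is $(c+(r+1)(\rho-q))$-connected* [GW, Theorem 2.3 and §5].

(c) *For $\dim Y=d\geq4$, the cofunctor $\mathrm{Emb}_{\partial_0}(-,Y)$ is $(d-2)$-analytic with excess $3-d$* [GK, Theorem C]. *So $\mathrm{ev}_r$ is $(r(d-q-2)+1-q)$-connected if $q\leq d-3$. In positive codimension, $T_1$ is the space of immersions.*

(d) *The homotopy fiber of $T_2\to T_1$ over an embedding $f$ is naturally a space $\Gamma(P)$ of sections over the unordered pairs of distinct points of $P$. The fiber over $\{v,w\}$ is the homotopy fiber of $Y^2\smallsetminus\mathrm{diag}\to Y^2$ over $(f(v),f(w))$. Sections are trivial near the diagonal and whenever a point is near $\partial_0P$. The comparison map is given by evaluation on pairs of points* [We, §§9, 10].

### 2.3 History

The half-disk argument is Cerf's [Ce2]. It was developed for disks with a dual by Budney–Gabai [BG] and Kosanović–Teichner [KT1]. Budney [Bu] gives a variant for disk bundles.

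In dimension four, Gabai [Ga1] proved the light bulb theorem for spheres and for $G$-inessential surfaces, in the absence of 2-torsion. Schneiderman–Teichner [ST] treated spheres for all fundamental groups. Disks with a boundary dual were classified in [KT2], using ideas of Dax [Da] and Gabai [Ga2]. Schwartz [Sc] treated disks with an interior dual whose removal preserves the fundamental group.

The closest predecessors of Theorem D in higher genus are the classifications of Lin–Wu–Xie–Zhang [LWXZ] in $\Sigma\times S^2$, and of You [Y1] in sphere bundles over surfaces. The former allows isotopies that cross the dual, so it is not a special case of ours. Its authors identify the effect of isotopies of the 1-handles as the difficulty in a general theory. In Theorem D this effect is accounted for by the relations in $\mathcal D$ together with the image of $\mathrm{dax}$. Cha–Kim [CK] cut surfaces into disks to show that, given a boundary dual, the smooth and topological classifications agree.

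For the limit $T_\infty$, Knudsen–Kupers [KnK] study a light bulb example. Krannich–Kupers [KrK] prove convergence beyond handle codimension three, for $d\geq5$, under hypotheses on tangential 2-types. Theorem C concerns the finite stages. Resolving a space by many disjoint choices, as we do in Theorem B, is a familiar device in the study of moduli spaces; see [GRW].

## 3. Spaces of submanifolds with a dual

### 3.1 From neat embeddings to embeddings with a free face

Assume there is a boundary dual. Let $F$ be the fiber over the inclusion of the restriction map
$$\mathrm{Emb}_{\partial_0}(\widehat V,X)\to\mathrm{Emb}^\varepsilon(D^{k-1},X).$$
The following argument is that of [KT1, §3.2].

**Lemma 3.1.** *Extension over $R$ is a weak equivalence $E\to F$.*

*Proof.* Choose a tubular neighborhood $\mathbb R^{n+1}\times D^{k-1}$ of $u$ whose unit disk bundle is the handle, and which meets $\widehat V$ in $[0,\infty)e\times D^{k-1}$. By uniqueness of collars we may assume that the elements of $F$ are fixed on $R_2=[0,2]e\times D^{k-1}$.

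For $0<\rho\leq1$, let $F_\rho\subset F$ consist of those $K$ for which the closure of $K(\widehat V\smallsetminus R_2)$ misses the closed tube of radius $\rho$. Then $F_1\simeq E$, and every compact subset of $F$ lies in some $F_\rho$.

Fix $\rho$. Choose a diffeotopy $\lambda_t$ of $[0,\infty)$ that starts at the identity, is stationary near $0$ and on $[2,\infty)$, and satisfies $\lambda_t(s)\geq s$ and $\lambda_1(\rho)=1$. Acting radially, it defines diffeomorphisms $\phi_t$ of $X$. These restrict to diffeomorphisms $\psi_t$ of $\widehat V$ supported in $R_2$.

The homotopy $K\mapsto\phi_tK\psi_t^{-1}$ preserves $F$ and $F_1$, and at time $1$ it carries $F_\rho$ into $F_1$. Hence every compact family in $F$ deforms into $F_1$, keeping in $F_1$ those members that started there. ∎

*Proof of Theorem A.* The fibration sequence follows from Lemma 3.1. The strip $R$ is a single $(k-1)$-handle. Since $\widehat V$ is connected and $u\neq\emptyset$, it has a handle decomposition relative to $u$ without $0$-handles. Turning this over gives a decomposition relative to $\partial_0\widehat V$ without $k$-handles.

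Now let $V=D^k$. Then $\widehat V$ is a collar on $\partial_0\widehat V$, so its embedding space is contractible. Put $B=\mathrm{Emb}_\partial(D^{k-1},X)$. Restriction to $u$ is a fibration $\mathrm{Emb}^\varepsilon(D^{k-1},X)\to B$. Its fiber is the space $\Omega^{k-1}S^n$ of unit normal vector fields along $u$ [KT1, §5.1]. So $E$ is the homotopy fiber of the connecting map $\delta\colon\Omega B\to\Omega^{k-1}S^n$, and it suffices to show that $\delta$ is null-homotopic.

Let $u'=\{e\}\times D^{k-1}$ be the edge of $R$ opposite to $u$. Let $\mathcal P$ be the space of pairs $(f,f')$, where $f\in B$ and $f'\colon D^{k-1}\to X\smallsetminus\operatorname{im}f$ is a continuous map equal to $u'$ on the boundary. By isotopy extension, $\mathcal P\to B$ is a fibration. Taking the two edges of a strip defines a map $\mathrm{Emb}^\varepsilon(D^{k-1},X)\to\mathcal P$ over $B$. On fibers it is the map
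$$\iota\colon\Omega^{k-1}S^n\to\Omega^{k-1}(X\smallsetminus u)\simeq\Omega^{k-1}M$$
induced by $G$. The Pontryagin–Thom collapse $M\to S^n$ of the disk $U$ has degree $\pm1$ on $G$. Hence $\iota$ has a left homotopy inverse.

The disk $u_-$ complementary to $u'$ in $U(\partial D^k)$ lies in $\partial X$ and misses every $f\in B$. So $f\mapsto(f,u_-)$ is a section of $\mathcal P$. The disk $U$ is a homotopy from $u'$ to $u_-$ in $X\smallsetminus u$, so this section meets the basepoint component of the fiber. Therefore the connecting map of $\mathcal P$ is null-homotopic. That map is $\iota\delta$, so $\delta$ is null-homotopic too. ∎

### 3.2 From interior duals to boundary duals

We first construct the disks $\Delta_i$. Let $G$ be a framed dual, with a neighborhood $G\times D^k$ that meets $U(V)$ in one fiber. Choose a strip $D^{k-1}\times[-2,1]$ in $V$ that starts in $\partial V$ and ends with this fiber $D^k=D^{k-1}\times[-1,1]$. Choose normal coordinates $\mathbb R^n$ along the strip, compatible with $G\times D^k$.

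From the sphere $G\times\{(y,t)\}$ remove the normal disk of radius $\rho=2-t$, and add the cylinder $S^{n-1}_\rho\times\{y\}\times[-2,t]$. The cylinders are nested, so we obtain a $D^k$-family of disjoint neat disks $\Delta_{y,\rho}\subset M\smallsetminus U(V)$. Their boundaries are
$$\partial\Delta_{y,\rho}=S^{n-1}_\rho\times\{y\}\subset\mathbb R^n\times D^{k-1}\subset\partial M .$$

Choose disjoint small disks $B_i\subset\operatorname{int}D^{k-1}$ with centers $y_i$, and put $\Delta_i=\Delta_{y_i,2}$. For $\nu\Delta_i$ take the union of the $\Delta_{y,\rho}$ with $y\in\operatorname{int}B_i$ and $|\rho-2|<\frac12$. If $i\in T$, the spheres
$$\Delta_{y,3/2}\cup\big(D^n_{3/2}\times\{y\}\big),\qquad y\text{ near }y_i,$$
lie in $\partial M_T$ and form a boundary dual for $U$.

Write $E_T=\bigcap_{i\in T}E_i$. Radial expansion of the tubes, as in Lemma 3.1, gives $E_T\simeq\mathrm{Emb}_\partial(V,M_T)$.

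*Proof of Theorem B for $k\geq3$.* The disks $\Delta_i$ are ambient isotopic to each other by isotopies that fix $U(V)$. Hence all $E_i$ meet the same components of $E$, and each inclusion $E_i\subset E_G$ is $0$-connected.

Now let $|T|\geq2$. Apply Theorem 2.1 with $P=V$, $p=k$, $Q_i=\Delta_i$ and $q_i=n$. It shows that the cube $(E_S)_{S\subset T}$, with $E_\emptyset=E$, is $c$-cartesian for
$$c=1-k+|T|(k-2)\geq k-3\geq0 .$$
All its nonterminal vertices map into $E_G$, which is a union of components. So replacing $E$ by $E_G$ does not change the homotopy limit.

The hypothesis of Theorem 2.2 therefore holds, and
$$\operatorname*{hocolim}_{\emptyset\neq T\subset\{1,\dots,m\}}E_T\to E_G$$
is $(m-1)$-connected. The sets $E_i$ are open, so the source is weakly equivalent to $E_1\cup\dots\cup E_m$. Letting $m\to\infty$ gives the asserted equivalence.

For $V=D^k$, attaching a handle to $M_T$ along a boundary dual gives $M_T\smallsetminus\nu U$, by handle cancellation [KT1, Lemma 2.1]. Theorem A then identifies each term. ∎

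### 3.3 The case of surfaces

The next proposition completes the proof of Theorem B.

**Proposition 3.2.** *For every $n\geq2$ there are a disk $U\colon D^2\hookrightarrow M^{n+2}$ with a framed dual and a disk $K\in\bigcap_iE_i$ such that $K$ and $U$ are isotopic, but lie in different path components of $\bigcup_iE_i$.*

*Proof.* Let $Y$ be the $0$-surgery on the trefoil. It is a torus bundle over the circle, hence aspherical. Let $Y^\circ$ be the complement of an open ball. Then $\pi_2Y^\circ$ is the free $\mathbb Z[\pi_1Y]$-module on the boundary sphere $b$.

Attach to $Y^\circ\times\{1\}\subset Y^\circ\times[0,1]$ a 2-handle that undoes the surgery, and multiply by $D^{n-2}$. In the resulting manifold $W$, the sphere $b$ bounds an embedded 3-ball in $\partial W$, namely the surgered copy of $Y^\circ$.

Write the 2-handle as $D^n\times D^2$, with cocore $D^n\times\{0\}$. Attach an $n$-handle to $W$ along $S^{n-1}\times B$, for a small disk $B\subset\operatorname{int}D^2$. Let $M$ be the result and $U$ the cocore of the new handle. The core of the new handle and $D^n\times\{\mathrm{pt}\}$ form a framed dual. The associated disks are $D^n\times\{y\}$, for $y$ in a small square $J$ next to $B$.

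Let $M_0=M\smallsetminus(D^n\times\operatorname{int}J)$. It arises from a space equivalent to $Y^\circ$ by attaching an $n$-handle along a null-homotopic sphere. So $M_0\simeq Y^\circ\vee S^n$.

Write $\bar\pi_2$ for the coinvariants of $\pi_2$ under $\pi_1$. Since $\bar\pi_2Y^\circ=\mathbb Z\cdot b$, the class $b$ is nonzero in $\bar\pi_2M_0$.

For finite nonempty $T$, we obtain $M\smallsetminus\Delta_T$ from $M_0$ by gluing in the product of $D^n$ with a $|T|$-times punctured square. So $M\smallsetminus\Delta_T$ is equivalent to the wedge of $M_0$ with $|T|-1$ circles. Its $\pi_2$ is induced from $\pi_2M_0$, and hence inclusion gives
$$\bar\pi_2M_0\cong\bar\pi_2(M\smallsetminus\Delta_T).$$

For $K\in E_T$, the sphere $K\cup-U$ thus defines a class $q(K)\in\bar\pi_2M_0$. The displayed isomorphisms are compatible, so this class does not depend on $T$. We get a function $q$ on $\bigcup_iE_i$ that is constant on path components.

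Push $b$ and its 3-ball slightly into the interior of $W$. Let $K$ be the connected sum of $U$ and $b$ along an arc in $M_0$ whose interior avoids the ball. Then $K\subset M_0$ and $q(K)=\pm b\neq0=q(U)$. Sweeping across the ball is an isotopy from $K$ to $U$ in $M$. ∎

## 4. On the Taylor tower in the presence of a dual

Given a boundary dual, it is convenient to insert a collar $\partial M\times[0,1]$ between $M$ and the handle. Then $N=\widehat V\smallsetminus V$ is an open collar of the whole boundary of $\widehat V$. Its closure $\overline N$ is the union of $R$ and a collar of $\partial_0\widehat V$. It has handle dimension $k-1$, and Theorem A reads
$$E\simeq\operatorname{hofib}\big(\mathrm{Emb}_{\partial_0}(\widehat V,X)\to\mathrm{Emb}_{\partial_0}(\overline N,X)\big).\tag{4.1}$$

*Proof of Theorem C(1).* For an open set $O\subset V$ containing $\partial V$, put $\widehat O=(O\cup N)\smallsetminus u$. Define
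$$L_r(O)=\operatorname{hofib}\big(T_r\mathrm{Emb}_{\partial_0}(\widehat O,X)\to T_r\mathrm{Emb}_{\partial_0}(N\smallsetminus u,X)\big),$$
with the fiber taken over the inclusion. This is a good cofunctor of $O$.

Disjoint closed subsets of $O$ that avoid $\partial V$ are also closed in $\widehat O$. So the first term is polynomial of degree $\leq r$ in $O$. The second term is constant. Hence $L_r$ is polynomial of degree $\leq r$.

Extension over $N$ gives a natural map $\mathrm{Emb}_\partial(O,M)\to L_r(O)$. By Theorem 2.3(a), its value at $O=V$ factors up to homotopy as
$$E\xrightarrow{\ \mathrm{ev}_r\ }T_rE\to T_rL_r(V)\simeq L_r(V).$$

Both triads in (4.1) have handle dimension at most $k-1\leq d-3$. By Theorem 2.3(c), their $r$-th approximations are $(r(n-1)+2-k)$-connected. Passing to homotopy fibers, the composite $E\to L_r(V)$ is $(r(n-1)+1-k)$-connected. It is an isomorphism on homotopy groups below that degree, which provides the left inverse. ∎

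*Proof of Theorem C(2).* Let $\Delta=\Delta_1$. For $K\in E$ consider the good cofunctor
$$F_K(O)=\operatorname{hofib}_{K|O}\big(\mathrm{Emb}_\partial(O,M\smallsetminus\Delta)\to\mathrm{Emb}_\partial(O,M)\big).$$
On a compact subtriad $P\subset V$, its value is naturally equivalent to
$$\operatorname{hofib}\big(\mathrm{Emb}_\partial(\Delta,M\smallsetminus K(P))\to\mathrm{Emb}_\partial(\Delta,M)\big).$$
Indeed, by the restriction fibrations, both spaces compute the homotopy fiber over $(K|_P,\Delta)$ of the map from embeddings of $P\sqcup\Delta$ to pairs consisting of an embedding of $P$ and one of $\Delta$.

Attach disjoint handles of indices $q_i$ to $P$. Apply Theorem 2.1 in the complement of a regular neighborhood of $K(P)$, with $\Delta$ as the moving manifold. The resulting cube of values of $F_K$ is $\big(1-n+\sum_i(d-q_i-2)\big)$-cartesian. So $F_K$ is $(d-2)$-analytic with excess $1-n$.

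Since $k<d-2$, Theorem 2.3(b) shows that $F_K(V)\to T_rF_K(V)$ has connectivity
$$1-n+(r+1)(n-2)=r(n-2)-1.$$
This holds for every $K\in E$. Hence the square
$$\begin{array}{ccc}E_1&\longrightarrow&E\\ \downarrow&&\downarrow\\ T_rE_1&\longrightarrow&T_rE\end{array}$$
is $(r(n-2)-1)$-cartesian. The map between its vertical homotopy fibers over $U$ is therefore onto on $\pi_j$ for $j<r(n-2)$.

In these degrees, every element in the kernel of $\pi_jE\to\pi_jT_rE$ comes from the kernel of $\pi_jE_1\to\pi_jT_rE_1$. Now $E_1\simeq\mathrm{Emb}_\partial(V,M_{\{1\}})$, and there $U$ has a boundary dual. By part (1), the second kernel is trivial for $j<r(n-1)+1-k$. ∎

## 5. On homotopy groups of spaces of submanifolds with a dual

We now prove Theorem D, so $n\geq k\geq2$. We take $\mathcal I$ to consist of the immersions that are standard on $\overline N$.

### 5.1 Reduction to a space of sections

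For $P=\widehat V$ or $P=\overline N$, let $\Phi(P)$ be the homotopy fiber of $\mathrm{Emb}_{\partial_0}(P,X)\to\mathrm{Imm}_{\partial_0}(P,X)$ over a given element of $\mathcal I$. Restriction of immersions is a fibration with fiber $\mathcal I$. By (4.1), the homotopy fiber of $E\to\mathcal I$ is
$$\Phi\simeq\operatorname{hofib}\big(\Phi(\widehat V)\to\Phi(\overline N)\big).\tag{5.1}$$

By Theorem 2.3(c) with $r=1$, both spaces $\Phi(P)$ are $(n-k)$-connected. In particular they are connected, so $\Phi$ is nonempty. Thus every component of $\mathcal I$ contains an element of $E$. It suffices to study the fiber over such an element, which we may call $U$.

By Theorem 2.3(c) and (d) with $r=2$, both maps $\Phi(P)\to\Gamma(P)$ are $(2n-k)$-connected. Here we allow configurations to contain points of the free face $\partial_1P$. This does not change the homotopy type, by isotopy invariance. It follows that
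$$\Phi\to\operatorname{hofib}\big(\Gamma(\widehat V)\to\Gamma(\overline N)\big)\tag{5.2}$$
is $(2n-k-1)$-connected. Since $n\geq2$, it is an isomorphism on $\pi_j$ for $j\leq n-k=d-2k$.

Let $Z$ be the space of unordered pairs of distinct points in $\widehat V\smallsetminus\partial_0\widehat V$ that do not both lie in $\overline N$. The target of (5.2) is the space of sections that are trivial near the diagonal, near $\partial_0\widehat V$, and on pairs in $\overline N$. It is thus equivalent to the space $\Gamma_c(Z)$ of compactly supported sections over $Z$.

The space $Z$ is a connected $2k$-manifold with boundary
$$\partial Z=\operatorname{int}u\times\operatorname{int}V.$$
No condition is imposed on sections along $\partial Z$. Pushing $\widehat V$ inwards along its collar preserves $Z$ and deforms it into $\mathcal C_2V$. This identifies the pair $(Z,\partial Z)$, up to homotopy, with $(\mathcal C_2V,V)$.

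### 5.2 The first homotopy group

In the universal cover of $X^2$, the preimage of the diagonal is a disjoint union of simply connected submanifolds of codimension $d$. They are indexed by the homotopy classes of paths from $U(v)$ to $U(w)$. By the Thom and Hurewicz theorems, the fiber of our section space over $\{v,w\}$ is $(d-2)$-connected, and its $\pi_{d-1}$ is free abelian on these classes.

Exchanging $v$ and $w$ reverses the paths and multiplies the coorientation of the diagonal by $(-1)^d$. It also multiplies the orientation of $V\times V$ by $(-1)^k$. So the local system $\pi_{d-1}$, twisted by the orientation system of $Z$, is $\Lambda$.

For any local system $\mathcal L$, Poincaré–Lefschetz duality gives
$$H^j_c(Z;\mathcal L)\cong H_{2k-j}(Z,\partial Z;\mathcal L\otimes\mathrm{or}).$$
This vanishes for $j\geq2k$, because $Z$ is connected and $\partial Z\neq\emptyset$. Obstruction theory now shows that $\Gamma_c(Z)$ is $(d-2k-1)$-connected, and that
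$$\pi_{d-2k}\Phi\cong\pi_{d-2k}\Gamma_c(Z)\cong H^{2k-1}_c(Z;\pi_{d-1})\cong H_1(\mathcal C_2V,V;\Lambda)=\mathcal D .$$
The long exact sequence of $\Phi\to E\to\mathcal I$ gives the connectivity statement and the exact sequence in Theorem D.

For $d=2k$ the displayed identification is a bijection of sets, and we need one more argument. The group $\Pi=\pi_1\Phi(\overline N)$ acts on $\pi_0\Phi$ by (5.1). The action is transitive because $\Phi(\widehat V)$ is connected. The group also acts on $\pi_0E$ through (4.1), and the map $\pi_0\Phi\to\pi_0E$ is equivariant.

The orbit map $\theta\colon\Pi\to\pi_0\Phi\cong\mathcal D$ is a homomorphism. Indeed, by naturality it takes the primary difference class of a loop in $\Gamma(\overline N)$ and applies the coboundary map to $H^{2k-1}_c(Z;\pi_{d-1})$. So $\Pi$ acts on $\mathcal D$ by translations.

Let $S\leq\Pi$ be the stabilizer of $[U]\in\pi_0E$. The fiber of $\pi_0E\to\pi_0\mathcal I$ through $[U]$ is the orbit $\Pi/S\cong\mathcal D/\theta(S)$. The subgroup $\theta(S)$ is the preimage of $[U]$ in $\pi_0\Phi$. By exactness it equals the image of $\mathrm{dax}$.

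Finally, a point of $\Phi$ is a regular homotopy $H$ in $\mathcal I$ from $U$ to an embedding. Its primary obstruction is Poincaré dual to the preimage of the diagonal. For generic $H$ this is the compact 1-manifold
$$\{(t,\{v,w\})\in[0,1]\times Z: H_t(v)=H_t(w)\}.$$
Its endpoints occur where the interior of $\widehat V$ crosses $u$. Each point is labelled by the path that follows $H_s(v)$ for $0\leq s\leq t$ and returns along $H_s(w)$. This is the description by double point curves in Theorem D.

### 5.3 A presentation of the group $\mathcal D$

The group $\pi_1\mathcal C_2V$ is generated by $\pi_1V$ and a half twist $\tau$, which exchanges the two points in a small disk. The stalk of $\Lambda$ is $\mathbb Z[\pi]$, with the right action
$$g\cdot x=gx\quad(x\in\pi_1V),\qquad g\cdot\tau=\epsilon\bar g .$$
It follows that $g\cdot(\tau y\tau^{-1})=\bar yg$ for $y\in\pi_1V$.

Suppose we are given defining relations $w=w'$ for $\pi_1\mathcal C_2V$ over $\pi_1V$. Attach to $V$ a 1-cell for $\tau$ and a 2-cell for each relation. The resulting complex maps to $\mathcal C_2V$, extending the inclusion of $V$, by an isomorphism on $\pi_1$. By the five lemma it has the same relative $H_1$ with local coefficients.

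The cellular chain complex therefore presents $\mathcal D$ as $\mathbb Z[\pi]$ modulo the elements $g\cdot(\partial w-\partial w')$. Here $\partial$ is the Fox derivative with respect to $\tau$, determined by $\partial\tau=1$, $\partial x=0$ and $\partial(w_1w_2)=\partial w_1+w_1\partial w_2$. We will use four kinds of relations.

| Relation $w=w'$ | $\partial w-\partial w'$ | Value on $g$ |
|---|---|---|
| $\tau^2=1$ | $1+\tau$ | $g+\epsilon\bar g$ |
| $\tau y\tau^{-1}x=x\tau y\tau^{-1}$ | $(1-x)(1-\tau y\tau^{-1})$ | $(1-\bar y)g(1-x)$ |
| $\tau x\tau x=x\tau x\tau$ | $(1-x)(1+\tau x)$ | $g(1-x)+\epsilon(1-\bar x)\bar gx$ |
| $\tau a\tau b=b\tau a\tau^{-1}$ | $1+\tau a-b(1-\tau a\tau^{-1})$ | $g+\epsilon\bar ga-(1-\bar a)gb$ |

For $k\geq3$ the diagonal has codimension at least three, so $\pi_1\mathcal C_2V=\pi_1V\wr\Sigma_2$. This group is presented over $\pi_1V$ by the first row, together with the second row for all $x,y\in\pi_1V$.

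For $k=2$ we use Bellingeri's presentation of surface braid groups ([Be, Theorem 1.1]; see [BeG, Theorem A.1] for all genera). Take two strands and $\tau=\sigma_1^{-1}$, with the second strand resting near the boundary component that meets $G$. The defining relations are then:

- the third row, for each generator $x$;
- the second row, for generators $y$ preceding $x$ with $(y,x)\neq(a_i,b_i)$;
- the fourth row, for each pair $(a,b)=(a_i,b_i)$.

The last column of the table gives the presentations in Theorem D, and completes its proof. ∎
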